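# Stable bundles of small discriminant on surfaces in $\mathbf P^3$

Claude

*Autonomous unpublished manuscript*

## Introduction

The discriminant of a torsion free sheaf $E$ of rank $r$ on a smooth complex projective surface is the integer
$$\Delta(E):=2rc_2(E)-(r-1)c_1(E)^2 .$$
By Bogomolov's theorem it is non-negative when $E$ is stable (here stable always means slope stable). This bound is seldom sharp, and the *existence problem* asks which Chern classes really occur. The answer is known on $\mathbf P^2$ [DL], but little is known on surfaces of general type (see the survey [CH]).

The basic test case is a very general surface $S\subset\mathbf P^3$ of degree $d$. Mestrano and Simpson studied rank two bundles on the quintic [MS]. For $d\ge5$, Schmidt and Sung proved that the least discriminant in rank two is $3d-4$ if $c_1$ is odd and $4d$ if $c_1$ is even [SS]. This leaves two questions. What is the least discriminant in higher rank? Which values above the minimum are taken by vector bundles?

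The first section treats all ranks at once. We show that a stable bundle of small discriminant comes from a sheaf of small discriminant on $\mathbf P^3$ (see Theorem 1.4).

**Theorem A.** *Let $S\subset\mathbf P^3$ be a smooth surface of degree $d\ge4$ whose Picard group is generated by the plane section. Let $E$ be a stable bundle on $S$, of any rank $r\geq2$, with $\Delta(E)\le d^2/3$. Then $E\simeq(F|_S)^{\vee\vee}$ for a stable reflexive sheaf $F$ on $\mathbf P^3$ whose discriminant $m$ satisfies*
$$m\cdot\max\{d-m,\ d/3\}\le\Delta(E)\le md .$$

For every rank and determinant, and for $d$ above an explicit bound, this gives the sharp Bogomolov inequality on $S$ in terms of the extremal sheaves on $\mathbf P^3$ (Corollary 1.7). It also gives intervals which contain the discriminant of no stable bundle of any rank (Corollary 1.8).

Section 2 solves the existence problem for rank two bundles when $d\ge19$. Normalize so that $c_1\in\{-1,0\}$. If $c_1=-1$ put $\gamma_k=k^2$. If $c_1=0$ put $\gamma_1=0$, and $\gamma_k=k^2-k+2$ for $k\ge2$. The result is the following (see Theorem 2.7).

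**Theorem B.** *A very general surface of degree $d\ge19$ in $\mathbf P^3$ carries a stable rank two vector bundle with Chern classes $(c_1,n)$ if and only if $n>0$ and $kd-n\le\gamma_k$, where $k=\lceil n/d\rceil$.*

In degrees $4\le d\le18$ we prove the same statement except for thirteen triples $(d,c_1,n)$, which we leave undecided (Remarks 2.8).

Following [SS], we regard $E$ as a torsion sheaf on $\mathbf P^3$ and use tilt stability; see also [FT] for line bundles. Macrì's form of the Bogomolov inequality [M] shows that this torsion sheaf is unstable. The new point is that, in any rank, the destabilizing object is an extension of $E$ with small discriminant. The bundles of Theorem B are built from sets of points with the Cayley–Bacharach property.

Two problems are not solved here: to compute the least discriminant on $\mathbf P^3$ in all ranks (see [S] for ranks at most four), and to find the best constant in the hypothesis of Theorem A.

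## Extension to projective space

We work over $\mathbf C$. Throughout, $i:S\hookrightarrow\mathbf P^3$ is a smooth surface of degree $d\ge4$ with $\operatorname{Pic}(S)=\mathbf ZH$, where $H$ is the plane section. By the Noether–Lefschetz theorem this holds for very general $S$. Chern classes on $\mathbf P^3$, and first Chern classes on $S$, are identified with integers. Thus the slope is $\mu=c_1/\operatorname{rk}$ on both varieties.

**Definition 1.1.** *A reflexive sheaf $F$ on $\mathbf P^3$ extends a vector bundle $E$ on $S$ if $E\simeq(F|_S)^{\vee\vee}$.*

For $\beta\in\mathbf Q$ put $\operatorname{ch}^\beta=e^{-\beta H}\operatorname{ch}$. On $\mathbf P^3$ we have $\Delta=(\operatorname{ch}_1^\beta)^2-2\operatorname{ch}_0\operatorname{ch}_2^\beta$ for every $\beta$. By the *slopes* of a torsion free sheaf $B$ we mean those of its Harder–Narasimhan factors. Bogomolov's inequality for these factors gives
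$$\operatorname{ch}_2^\beta(B)\le \operatorname{rk}(B)\,x^2/2\quad\text{if all slopes of $B$ lie in }[\beta-x,\beta+x].\tag{1}$$

We recall tilt stability from [BMT] and [BMS]. Let $\mathcal T_\beta$ consist of the sheaves on $\mathbf P^3$ whose torsion free part has all slopes $>\beta$. Let $\mathcal F_\beta$ consist of the torsion free sheaves with all slopes $\le\beta$. The complexes with $H^{-1}\in\mathcal F_\beta$, $H^0\in\mathcal T_\beta$ and no other cohomology form an abelian category $\operatorname{Coh}^\beta$, on which $\operatorname{ch}_1^\beta\ge0$. For $\alpha>0$, its objects have Harder–Narasimhan filtrations with respect to
$$\nu=\frac{\operatorname{ch}_2^\beta-\frac{\alpha^2}2\operatorname{ch}_0}{\operatorname{ch}_1^\beta},$$
where $\nu=+\infty$ if the denominator vanishes. Macrì's theorem ([M]; see [BMS], Theorem 4.2, for semistable objects) says that
$$\operatorname{ch}_3^\beta\le\frac{\alpha^2}6\operatorname{ch}_1^\beta\quad\text{for every $\nu$-semistable object with }\nu=0.\tag{2}$$

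We use (2) only through the next lemma, whose slope estimates are of a standard kind (compare [ABCH]).

**Lemma 1.2.** *Let $\mathcal E\in\mathcal T_\beta$ have no nonzero subsheaf supported in dimension $\le1$. Assume that $\nu(\mathcal E)=0$ and $\operatorname{ch}_3^\beta(\mathcal E)>\frac{\alpha^2}6\operatorname{ch}_1^\beta(\mathcal E)$. Then there is an exact sequence of sheaves*
$$0\to G\to A\to\mathcal E,$$
*with $A\to\mathcal E$ nonzero, such that:*

*a) the slopes of $\bar A:=A/\mathrm{torsion}$ are $\ge\beta+\alpha$;*

*b) $G$ is torsion free and its slopes are $\le\beta-\alpha$;*

*c) $\operatorname{ch}_2^\beta(A)>\frac{\alpha^2}2\operatorname{rk}A$ and $\operatorname{ch}_2^\beta(G)\ge\frac{\alpha^2}2\operatorname{rk}G$.*

**Proof.** By (2), $\mathcal E$ is not $\nu$-semistable. Let $A\ne0$ be the step of its Harder–Narasimhan filtration formed by the factors with $\nu>0$, and let $Q$ be the quotient in $\operatorname{Coh}^\beta$. Every nonzero quotient of $A$ has $\nu>0$, and every nonzero subobject of $Q$ has $\nu\le0$.

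The cohomology sequence shows that $A$ is a sheaf in $\mathcal T_\beta$, and that the kernel of the sheaf map $A\to\mathcal E$ is $G:=H^{-1}(Q)\in\mathcal F_\beta$. If $\operatorname{ch}_1^\beta(A)$ were zero, $A$ would be supported in dimension $\le1$ and could not map nontrivially to $\mathcal E$. So $\nu(A)>0$ gives the first inequality of c). The second follows from $G[1]\subset Q$.

Let $B$ be the last Harder–Narasimhan factor of $\bar A$ for slope stability. The kernel of $A\to B$ is in $\mathcal T_\beta$, so $B$ is a quotient of $A$ in $\operatorname{Coh}^\beta$ and $\nu(B)>0$. By (1) we get $(\mu(B)-\beta)^2>\alpha^2$. Since $\mu(B)>\beta$, this proves a).

Let $B'$ be the first Harder–Narasimhan factor of $G$. Then $B'[1]\subset G[1]\subset Q$, so $\nu(B'[1])\le0$. By (1) we get $(\mu(B')-\beta)^2\ge\alpha^2$. Since $\mu(B')\le\beta$, this proves b). ∎

**Remarks 1.3.** a) Let $F$ be reflexive of rank $r$ on $\mathbf P^3$, and put $E=(F|_S)^{\vee\vee}$. The sheaf $F$ is locally free outside a finite set and has a locally free resolution of length one [H]. Hence $F|_S$ is torsion free. Restricting the resolution gives
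$$\mathcal Ext^1_S(F|_S,\mathcal O_S)\simeq\mathcal Ext^1(F,\mathcal O)\otimes\mathcal O_S .$$
Denote the length of this sheaf by $\lambda_S(F)$. It is at most the length $\lambda(F)$ of $\mathcal Ext^1(F,\mathcal O)$. By local duality $\lambda_S(F)$ is the length of $E/F|_S$. Therefore $c_1(E)=c_1(F)$ and
$$c_2(E)=d\,c_2(F)-\lambda_S(F),\qquad\Delta(E)=d\,\Delta(F)-2r\lambda_S(F).\tag{3}$$
A saturated subsheaf of $F$ restricts to a subsheaf of $E$ with the same rank and slope. So $F$ is stable if $E$ is.

b) Let $E$ be a stable bundle on $S$ of rank $r$ and slope $\mu$, and put $\beta=\mu-d/2$. For a sheaf $B$ on $S$, Grothendieck–Riemann–Roch gives
$$\operatorname{ch}^\beta(i_*B)=i_*\big(e^{-\mu H}\operatorname{ch}(B)\,(1+d^2H^2/24)\big).$$
In particular
$$\operatorname{ch}^\beta(i_*E)=\Big(0,\ rd,\ 0,\ \frac{rd}6\Big(\frac{d^2}4-\eta\Big)\Big),\qquad\eta:=\frac{3\Delta(E)}{r^2d}.\tag{4}$$
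For a subsheaf $B\subset E$ put $\delta(B)=\mu\operatorname{rk}B-c_1(B)$, so that $\operatorname{ch}_2^\beta(i_*B)=-d\,\delta(B)$. The number $\delta(B)$ is non-negative and lies in $\frac1r\mathbf Z$. It is positive if $0<\operatorname{rk}B<r$, and it is an integer if $\operatorname{rk}B=r$. This is where the hypothesis on $\operatorname{Pic}(S)$ enters.

**Theorem 1.4.** *Let $E$ be a stable bundle of rank $r\ge2$ on $S$. Put $\varepsilon_0=\frac1{r(r-1)}$ and assume*
$$\Delta(E)<\frac{r}{3(r-1)}\,d(d-\varepsilon_0).\tag{5}$$
*Then $E$ is extended by a stable reflexive sheaf $F$ whose discriminant $m$ satisfies*
$$m\cdot\max\{d-m,\ d/3\}\le\Delta(E)\le md .$$
*Condition (5) holds whenever $\Delta(E)\le d^2/3$.*

**Proof.** The last assertion follows from $r(d-\varepsilon_0)>(r-1)d$.

Condition (5) says that $\eta<\varepsilon_0(d-\varepsilon_0)$. Since $\eta\geq0$, we can choose $\varepsilon\in(0,\varepsilon_0)$ with
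$$\eta<\varepsilon(d-\varepsilon)<\eta+\frac1{r^2d}.$$
As $\varepsilon_0\le\frac d{2(r+1)}$, Lemma 1.5 below applies. We use its notation.

Suppose $s<r$. Then $s\varepsilon<1/r$, so $\delta(I)=\delta(J)=0$. By stability each of $I$ and $J$ has rank $0$ or $r$. This contradicts $\operatorname{rk}I-\operatorname{rk}J=s$.

Hence $s=r$. The integers $\delta(I)$ and $|c_1(A)-c_1(E)|$ are at most $r\varepsilon<1$, so both vanish. By Lemma 1.5 d), $F=A^{\vee\vee}$ extends $E$ and
$$md<r^2d\,\varepsilon(d-\varepsilon)<3\Delta(E)+1 .$$
Thus $md/3\le\Delta(E)$. By Remark 1.3 a), $F$ is stable and $\Delta(E)\le md$. Finally, $\Delta(E)\ge m(d-m)$ follows from (3) and Lemma 1.6 below if $m>0$, and from Bogomolov's inequality if $m=0$. ∎

**Lemma 1.5.** *Keep the notation of Remark 1.3 b). Let $0<\varepsilon<\frac d{2(r+1)}$ satisfy $\eta<\varepsilon(d-\varepsilon)$, and put $\alpha=d/2-\varepsilon$. Then Lemma 1.2 applies to $i_*E$. Let $s$ be the rank of $A$, and let $J\subset I\subset E$ be the images of the torsion of $A$ and of $A$. Then:*

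*a) all slopes of $\bar A$ and of $G(d)$ lie in $[\mu-\varepsilon,\mu+\varepsilon]$;*

*b) $1\le s=\operatorname{rk}I-\operatorname{rk}J\le r$ and $c_1(G(d))=c_1(\bar A)$, and $A$ is torsion free if $s=r$;*

*c) $\delta(I)\le s\varepsilon$ and $\delta(J)\le s\varepsilon$;*

*d) if $s=r$, $\delta(I)=0$ and $c_1(A)=c_1(E)$, then $F=A^{\vee\vee}$ extends $E$ and $\Delta(F)<r^2\varepsilon(d-\varepsilon)$.*

**Proof.** We have $\alpha^2=d^2/4-\varepsilon(d-\varepsilon)<d^2/4-\eta$. So (4) gives the hypotheses of Lemma 1.2.

The sheaf $G$ is torsion free of rank $s$. If $s=0$, then $A=i_*I$ and $\operatorname{ch}_2^\beta(A)=-d\,\delta(I)\le0$, against Lemma 1.2 c). So $s\ge1$.

The torsion of $A$ meets $G$ trivially. Hence it is isomorphic to $i_*J$, and $G$ embeds in $\bar A$ with quotient $i_*(I/J)$. The equation of $S$ kills this quotient, so we get an inclusion of sheaves of the same rank
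$$\bar A\subset G(d).$$
By Lemma 1.2, the slopes of $\bar A$ are $\ge\mu-\varepsilon$ and those of $G(d)$ are $\le\mu+\varepsilon$. The inclusion transfers each bound to the other sheaf. This proves a).

Put $t=\operatorname{rk}I-\operatorname{rk}J\le r$. Then $td=c_1(\bar A)-c_1(G)$, so the inclusion and a) give
$$sd\ \ge\ td\ \ge\ s(d-2\varepsilon)\ >\ \frac{r}{r+1}\,sd .$$
Thus $t\le s<t+t/r\le t+1$, and $s=t$. If $s=r$, then $J$ has rank zero and therefore vanishes. This proves b).

By a) and (1), both $\operatorname{ch}_2^\beta(\bar A)$ and $\operatorname{ch}_2^\beta(G)$ are at most $\frac s2(d/2+\varepsilon)^2$. On the other hand $\operatorname{ch}_2^\beta(A)>\frac s2(d/2-\varepsilon)^2$. The two bounds differ by $sd\varepsilon$, and
$$d\,\delta(J)=\operatorname{ch}_2^\beta(\bar A)-\operatorname{ch}_2^\beta(A),\qquad d\,\delta(I)=\operatorname{ch}_2^\beta(G)-\operatorname{ch}_2^\beta(A).\tag{6}$$
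This proves c).

Under the assumptions of d), $E/I$ has finite length. The sheaves $A|_S$ and $I$ have the same rank and first Chern class, so the kernel of the surjection $A|_S\to I$ has finite length too. Hence $A|_S\to E$ is an isomorphism outside a finite set. At the remaining points of $S$ the fibre of $A$ has dimension $r$, so $A$ is locally free there and coincides with $F$. Thus $(F|_S)^{\vee\vee}\simeq E$. Finally
$$\Delta(F)\le\Delta(A)=(rd/2)^2-2r\operatorname{ch}_2^\beta(A)<r^2(d^2/4-\alpha^2)=r^2\varepsilon(d-\varepsilon).\qquad∎$$

The next lemma is close to the bounds on $\operatorname{ch}_3$ obtained by Sun [Su]. We prove the form we need.

**Lemma 1.6.** *Let $F$ be a stable reflexive sheaf on $\mathbf P^3$ of rank $r\ge2$ and discriminant $m>0$. Then $2r\lambda(F)\le m^2$.*

**Proof.** Put $\mu=\mu(F)$ and write $\operatorname{ch}^\mu(F)=(r,0,-\frac m{2r},e(F))$. Set
$$b=\tfrac12(m+r^{-2}),\qquad\alpha=\tfrac12(m-r^{-2}),\qquad\beta=\mu-b .$$
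Then $b^2-\alpha^2=m/r^2$, so $\nu(F)=0$. Also $\beta+\alpha=\mu-r^{-2}$.

We claim that $F$ satisfies the inequality in (2). If not, take $G$ and $A$ from Lemma 1.2, and let $I\neq0$ be the image of $A$ in $F$. The sheaf $A$ is torsion free, so $\mu(I)\ge\mu-r^{-2}$. By stability $I$ has rank $r$ and $c_1(I)=c_1(F)$.

If $G=0$, then $\operatorname{ch}_2^\beta(A)\le\operatorname{ch}_2^\beta(F)=r\alpha^2/2$, against Lemma 1.2 c). If $G$ has rank $g\ge1$, then
$$(r+g)(\beta+\alpha)\le c_1(A)\le r\mu+g(\beta-\alpha).$$
This gives $2\alpha g\le1/r$, whereas $2\alpha\ge3/4$. The claim follows.

The inequality just proved reads
$$e(F)-\frac{bm}{2r}+\frac{rb^3}6\le\frac{\alpha^2rb}6,$$
that is, $e(F)\le\frac{bm}{3r}$. The same bound holds for $F^\vee$. The derived dual of $F$ has cohomology sheaves $F^\vee$ and $\mathcal Ext^1(F,\mathcal O)$, so $\lambda(F)=e(F)+e(F^\vee)$. Hence $2r\lambda(F)\le\frac23m(m+r^{-2})\le m^2$. ∎

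For the two corollaries, note that
$$m\cdot\max\{d-m,\ d/3\}\ge l(d-l)\qquad\text{if }\ 0\le l\le d/3\ \text{ and }\ m\ge l.\tag{7}$$
Indeed, if $m\le2d/3$ then $l\le m\le d-l$. If $m>2d/3$ then $md/3>2d^2/9\ge l(d-l)$.

**Corollary 1.7.** *Fix $r\ge2$ and $c\in\mathbf Z$. Let $m_0$ be the least discriminant of a stable reflexive sheaf on $\mathbf P^3$ of rank $r$ with $c_1=c$, and let $\mathcal M$ be the set of such sheaves attaining it. If $d\ge(m_0+2)^2$, then the least discriminant of a stable sheaf on $S$ of rank $r$ with $c_1=c$ is*
$$m_0d-2r\max_{F\in\mathcal M}\lambda_S(F).$$
*This number lies between $m_0(d-m_0)$ and $m_0d$. Every sheaf attaining it is a vector bundle extended by a member of $\mathcal M$.*

**Proof.** By Langer's restriction theorem ([L], Theorem 5.2), a stable reflexive sheaf $F$ on $\mathbf P^3$ stays stable on every smooth surface of degree greater than $\frac{r-1}r\Delta(F)+\frac1{r(r-1)}$. So $(F|_S)^{\vee\vee}$ is stable for each $F\in\mathcal M$. By (3), the displayed value is attained.

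Let $E$ have least discriminant. It equals its double dual, so it is locally free. Since $\Delta(E)\le m_0d\le d^2/3$, Theorem 1.4 gives an extension $F$ of discriminant $m\ge m_0$. If $m>m_0$, then (7) with $l=m_0+1$ yields
$$\Delta(E)\ge(m_0+1)(d-m_0-1)>m_0d,$$
a contradiction. So $F\in\mathcal M$, and we conclude by (3) and Theorem 1.4. ∎

**Corollary 1.8.** *Let $l\ge1$ be an integer. No stable vector bundle on $S$ satisfies $(l-1)d<\Delta(E)<l(d-l)$.*

**Proof.** Such a bundle would have rank at least two. The interval contains an integer only if $l^2\le d-2$, and then $l\le d/3$. Since $\Delta(E)<d^2/4$, Theorem 1.4 applies. Its upper bound gives $m\ge l$. Its lower bound and (7) then give $\Delta(E)\geq l(d-l)$. ∎

**Example.** Take $r=3$ and $c=-1$. On $\mathbf P^3$ we have $\Delta=6c_2-2$, so $m_0\ge4$, and $\Omega_{\mathbf P^3}(1)$ shows that $m_0=4$. Hence for $d\ge36$ the least discriminant on $S$ lies between $4d-16$ and $4d$.

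## Chern classes in rank two

### Generalities

**Notation 2.1.** In this section bundles have rank two and $c_1\in\{-1,0\}$, and $n$ denotes the second Chern class. Such a bundle on $S$ is stable if and only if it has no nonzero section. With $\gamma_k$ as in the introduction, we call $n$ *admissible* if $n>0$ and $kd-n\le\gamma_k$ for $k=\lceil n/d\rceil$.

A finite set $Z\subset\mathbf P^3$ is $CB(t)$ if every form of degree $t$ vanishing at all points of $Z$ but one vanishes on $Z$.

**Remarks 2.2.** a) The property $CB(t)$ implies $CB(t-1)$, and it is preserved by disjoint unions. A set of $d$ collinear points is $CB(d-2)$. By the Cayley–Bacharach theorem, a transversal intersection of two coplanar curves of degrees $a$ and $b$ is $CB(a+b-3)$.

b) Let $e\in\{1,2\}$ and let $Z\subset S$ be $CB(d-4+e)$. The Serre construction ([HL], Theorem 5.1.1) gives a vector bundle $E$ and an exact sequence
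$$0\to\mathcal O_S\to E(1)\to\mathcal I_Z(e)\to0 .$$
If $e=1$ and $Z\ne\emptyset$, then $E$ is stable with $c_1=-1$ and $n=|Z|$. If $e=2$ and $Z$ lies in no plane, then $E$ is stable with $c_1=0$ and $n=|Z|-d$.

c) Let $F$ be a stable reflexive sheaf of rank two on $\mathbf P^3$ with $c_1\in\{-1,0\}$ and $c_2=k$. Then
$$k\ge1\qquad\text{and}\qquad\lambda(F)\le\gamma_k .$$
Indeed $\lambda(F)=c_3(F)$ by [H], Proposition 2.6. Hartshorne also proves that $k>0$, that $c_3\le k^2$ if $c_1=-1$, and that $c_3\le k^2-k+2$ if $c_1=0$ ([H], §3 and Theorem 8.2).

It remains to treat $c_1=0$, $k=1$. Here the spectrum of $F$ is the single integer $-c_3/2\ge-1$, so $h^2(F)=0$ ([H], §7). Since $h^0(F)=0$, Riemann–Roch gives $c_3/2=\chi(F)\le0$.

### Gaps

**Proposition 2.3.** *A stable rank two bundle $E$ on $S$ with $n<d(d+1)/6$ is extended by a stable reflexive sheaf $F$ with $c_2(F)\le d/2$.*

**Proof.** If $c_1=-1$, then $\Delta(E)=4n-d$ and the hypothesis is exactly (5). Theorem 1.4 gives $F$ with $4c_2(F)-1\le3\Delta(E)/d<2d-1$.

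Let $c_1=0$. If $d=4$, then $h^0(E)=h^2(E)=0$ and $\chi(E)=4-n$. So $n\ge4$ and there is nothing to prove.

Assume $d\ge5$. We have $\eta=3n/d<(d+1)/2$. Choose $\varepsilon\in(0,d/2)$ with
$$\eta<\varepsilon(d-\varepsilon)<(d+1)/2 .$$
Then $\varepsilon<1$ and $\varepsilon<d/6$, so Lemma 1.5 applies. Moreover
$$4\alpha^2>(d-1)^2-3 .$$

Since $\mu=0$, the function $\delta$ takes integer values. If $s=1$, then $\delta(I)=\delta(J)=0$. This is impossible, because one of $I$ and $J$ has rank one. So $s=2$.

The sheaves $A$ and $G(d)$ are torsion free of rank two, with the same first Chern class $a$ and with slopes in $(-1,1)$. Hence $|a|\le1$. Both are semistable, since an unstable sheaf of rank two has two distinct integer slopes.

If $a=\pm1$, the discriminants of $A$ and $G$ are non-negative and congruent to $3$ modulo $4$, so they are at least $3$. However, Lemma 1.2 c) gives
$$\Delta(A)\le(d-1)^2-4\alpha^2<3\ \text{ if }a=-1,\qquad \Delta(G)\le(d-1)^2-4\alpha^2<3\ \text{ if }a=1 .$$
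Therefore $a=0$.

Now $\operatorname{ch}_2^\beta(G)\le d^2/4$ by (1). So (6) gives $d\,\delta(I)<d^2/4-\alpha^2<d$, and $\delta(I)=0$. By Lemma 1.5 d), $E$ has an extension $F$ with $c_2(F)<\varepsilon(d-\varepsilon)<(d+1)/2$. It is stable by Remark 1.3 a). ∎

**Corollary 2.4.** *If $S$ carries a stable rank two bundle with $n<d(d+1)/6$, then $n$ is admissible.*

**Proof.** Take $F$ as in Proposition 2.3 and put $k=c_2(F)$. By (3) and Remark 2.2 c),
$$kd-\gamma_k\le n\le kd,\qquad1\le k\le d/2 .$$
The function $j\mapsto jd-\gamma_j$ is non-decreasing for $1\le j\le d/2$. Hence $n\ge d-\gamma_1>0$, and $n\ge jd-\gamma_j$ for $j=\lceil n/d\rceil\le k$. ∎

### Constructions

The case $j=ab$ of the next lemma is contained in [CCG].

**Lemma 2.5.** *Let $C$ be a general plane curve of degree $d$. Let $1\le a,b\le d-1$ with $a+b\le d+2$, and let $0\le j\le ab$. Then there are curves $Y$ and $Y'$ of degrees $a$ and $b$ such that $Y$ meets both $Y'$ and $C$ transversally, and exactly $j$ points of $Y\cap Y'$ lie on $C$.*

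**Proof.** Let $R=\mathbf C[x_0,x_1,x_2]$ and consider
$$\Phi:R_a\times R_b\times R_{d-a}\times R_{d-b}\to R_d,\qquad(y,y',u,u')\mapsto uy+u'y' .$$
The image of its differential is the degree $d$ part of the ideal $(y,y',u,u')$. The ring $R/(x_0^a,x_1^b,x_2^{d-b})$ is the cohomology ring of a product of projective spaces of total dimension $a+d-3$. By the hard Lefschetz theorem, multiplication by $(x_0+x_1+x_2)^{d-a}$ maps its degree $a$ part onto its degree $d$ part. So $\Phi$ is submersive at some point.

It follows that the equation $f$ of $C$ can be written as $uy+u'y'$, where $\Phi$ is submersive at this quadruple and the curve $y=0$ is transversal to $u'y'=0$. In particular $y=0$ is transversal to $C$.

Keep $f$ fixed and let $(y,y')$ vary slightly. The common zeros $w_1,\dots,w_{ab}$ of $y$ and $y'$ vary holomorphically. In an affine chart, the map $(y,y')\mapsto(f(w_i))_i\in\mathbf C^{ab}$ vanishes at the initial point and has differential
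$$(\dot y,\dot y')\mapsto\big(-(u\dot y+u'\dot y')(w_i)\big)_i .$$
Now $uR_a+u'R_b$ spans $R_d$ modulo $(y,y')$. Also the $w_i$ impose independent conditions on $R_d$, because $d\ge a+b-2$. So the differential is surjective. Hence arbitrarily small deformations give vectors with exactly $j$ zero coordinates, and they preserve transversality. ∎

**Proposition 2.6.** *Let $S$ be very general of degree $d\ge4$. For each $c_1\in\{-1,0\}$, every admissible $n$ is the second Chern class of a stable rank two bundle on $S$.*

**Proof.** Fix a plane $P$. We may assume that $C=P\cap S$ satisfies Lemma 2.5. Put $\kappa=\lfloor d/2\rfloor+1\le d-1$. We first obtain all values $n=kd-j$ with $1\le k\le\kappa$ and $0\le j\le\gamma_k$, by producing sets $Z$ as in Remark 2.2 b).

Let $Y$ and $Y'$ be as in Lemma 2.5, of degrees $k$ and $b$. The set
$$W=(Y\cap C)\setminus Y'$$
has $kd-j$ points. It is $CB(d+k-3-b)$, as one sees by multiplying a form by the equation of $Y'$ and using that $Y\cap C$ is $CB(d+k-3)$.

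*Case $c_1=-1$.* Take $b=k$ and $Z=W$. This gives all $j\le k^2$.

*Case $c_1=0$, $j\le k(k-1)$.* Take $b=k-1$; when $k=1$, let $W$ be a transversal line section of $C$. Put $Z=W\cup(\ell\cap S)$, where $\ell$ is a general line of $\mathbf P^3$. This set is $CB(d-2)$, lies in no plane, and has $kd-j+d$ points.

*Case $c_1=0$, $k\ge2$, $j=k(k-1)+h$ with $h\in\{1,2\}$.* By Lemma 2.5 there is a transversal complete intersection $T\subset P$ of type $(k,d+1-k)$ with exactly one point $q$ off $C$. The set $T$ is $CB(d-2)$. Let $\ell$ be a general line of $\mathbf P^3$ through $q$. Choose a set $U$ of $d+1-h$ points of $\ell\cap S$, and put
$$Z=(T\setminus\{q\})\cup U .$$
Then $|Z|=kd-j+d$. A plane containing $Z$ would contain $\ell$, hence all of $T$. This is impossible, since $T$ spans $P$ and $\ell\not\subset P$.

Let a form of degree $d-2$ vanish on $Z\setminus\{z\}$. If $z\in U$, the form vanishes on $T\setminus\{q\}$, hence at $q$. It then has at least $d-1$ zeros on $\ell$, so it vanishes at $z$. If $z\in T$, the form vanishes on $U$, hence on $\ell$ and at $q$. It then vanishes on $T\setminus\{z\}$, and so at $z$. Thus $Z$ is $CB(d-2)$.

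Finally, $\kappa(\kappa-1)\ge(d^2-1)/4\ge d-1$, so we have obtained all $n$ with $(\kappa-1)d<n\le\kappa d$. Adding a general line section of $S$ to $Z$ preserves the required properties and increases $n$ by $d$. This gives all $n>\kappa d$. ∎

**Theorem 2.7.** *Let $S\subset\mathbf P^3$ be a very general surface of degree $d\ge4$, with $d\notin\{6,10,11,12,16,17,18\}$, and let $c_1\in\{-1,0\}$. Then $S$ carries a stable rank two vector bundle with Chern classes $(c_1,n)$ if and only if $n$ is admissible.*

**Proof.** By Proposition 2.6 and Corollary 2.4, it is enough to check that every inadmissible $n$ is less than $d(d+1)/6$.

Put $k=\lceil n/d\rceil$. If $k\le1$, then $n\le d-1<d(d+1)/6$. Let $k\ge2$. For both values of $c_1$ we have $\gamma_k\ge k^2-k+2$, so
$$(k-1)d+1\le n\le kd-(k^2-k+3).$$
In particular $d\ge k^2-k+4$. It suffices to show that
$$p_k(d):=d^2-(6k-1)d+6(k^2-k+3)>0 .$$
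For $k\ge7$ this follows from $d\ge k^2-k+4\ge6k-1$. The other cases are listed below.

| $k$ | range of $d$ | $p_k(d)$ | $d$ in range with $p_k(d)\le0$ |
|---|---|---|---|
| 2 | $d\ge6$ | $(d-5)(d-6)$ | $6$ |
| 3 | $d\ge10$ | $d^2-17d+54$ | $10,11,12$ |
| 4 | $d\ge16$ | $(d-5)(d-18)$ | $16,17,18$ |
| 5 | $d\ge24$ | $(d-6)(d-23)$ | none |
| 6 | $d\ge34$ | $d^2-35d+198$ | none |

The degrees in the last column are the excluded ones. ∎

**Remarks 2.8.** (i) In the seven excluded degrees, the only undecided cases are the inadmissible $n\ge d(d+1)/6$. These are $(d,n)=(6,7)$, $(11,23)$, $(12,26)$ for both values of $c_1$, and $(10,21)$, $(11,24)$, $(12,27)$, $(16,49)$, $(17,52)$, $(17,53)$, $(18,57)$ for $c_1=0$.

(ii) The least admissible values are $d-1$ for $c_1=-1$ and $d$ for $c_1=0$. These are the bounds of [SS]. Every larger $n$ is attained by a stable torsion free sheaf, namely a subsheaf of finite colength in an extremal bundle. In the further gaps given by Theorem 2.7, the moduli space of stable sheaves is therefore non-empty but contains no vector bundle.

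(iii) For $c_1=-1$ the admissible integers are exactly the degrees of base point free pencils on a smooth plane curve of degree $d$, as determined in [GR] and [C].

## References

[ABCH] Arcara, D., Bertram, A., Coskun, I., Huizenga, J.: *The minimal model program for the Hilbert scheme of points on $\mathbf P^2$ and Bridgeland stability.* Adv. Math. **235**, 580–626 (2013).

[BMS] Bayer, A., Macrì, E., Stellari, P.: *The space of stability conditions on abelian threefolds, and on some Calabi–Yau threefolds.* Invent. Math. **206**, 869–933 (2016).

[BMT] Bayer, A., Macrì, E., Toda, Y.: *Bridgeland stability conditions on threefolds I: Bogomolov–Gieseker type inequalities.* J. Algebraic Geom. **23**, 117–163 (2014).

[CCG] Carlini, E., Chiantini, L., Geramita, A.V.: *Complete intersections on general hypersurfaces.* Michigan Math. J. **57**, 121–136 (2008).

[C] Coppens, M.: *The existence of base point free linear systems on smooth plane curves.* J. Algebraic Geom. **4**, 1–15 (1995).

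[CH] Coskun, I., Huizenga, J.: *The moduli spaces of sheaves on surfaces, pathologies and Brill–Noether problems.* "Geometry of moduli", Abel Symp. **14**, 75–105 (2018).

[DL] Drézet, J.-M., Le Potier, J.: *Fibrés stables et fibrés exceptionnels sur $\mathbf P_2$.* Ann. Sci. École Norm. Sup. **18**, 193–243 (1985).

[FT] Feyzbakhsh, S., Thomas, R.P.: *An application of wall-crossing to Noether–Lefschetz loci.* Q. J. Math. **72**, 51–70 (2021).

[GR] Greco, S., Raciti, G.: *The Lüroth semigroup of plane algebraic curves.* Pacific J. Math. **151**, 43–56 (1991).

[H] Hartshorne, R.: *Stable reflexive sheaves.* Math. Ann. **254**, 121–176 (1980).

[HL] Huybrechts, D., Lehn, M.: *The geometry of moduli spaces of sheaves.* 2nd ed., Cambridge Univ. Press (2010).

[L] Langer, A.: *Semistable sheaves in positive characteristic.* Ann. of Math. **159**, 251–276 (2004).

[M] Macrì, E.: *A generalized Bogomolov–Gieseker inequality for the three-dimensional projective space.* Algebra Number Theory **8**, 173–190 (2014).

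[MS] Mestrano, N., Simpson, C.: *Obstructed bundles of rank two on a quintic surface.* Internat. J. Math. **22**, 789–836 (2011).

[S] Schmidt, B.: *Sheaves of low rank on three-dimensional projective space.* Eur. J. Math. **9** (2023).

[SS] Schmidt, B., Sung, B.: *Discriminants of stable rank two sheaves on some general type surfaces.* Math. Res. Lett. **28**, 245–270 (2021).

[Su] Sun, H.: *Tilt-stability, vanishing theorems and Bogomolov–Gieseker type inequalities.* Adv. Math. **347**, 677–707 (2019).
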